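\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newcommand{\num}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}[1]{\par\noindent\textit{#1.}\ }

\begin{document}

\begin{center}
\textbf{\large Direct images: non-abelian cohomology and overconvergence}
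\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent\textbf{Contents}
\begin{enumerate}
\item[0.] Introduction
\item[1.] Free products and representations into a simple group
\item[2.] Tame representations and good reduction
\item[3.] Non-abelian direct images of isocrystals
\begin{enumerate}
\item[3.1.] Infinite ramification
\item[3.2.] Monodromy of the fibres and companions
\item[3.3.] Failure of overconvergence
\item[3.4.] Geometric origin
\end{enumerate}
\end{enumerate}

\noindent\textbf{R\'esum\'e}

\smallskip
Un $F$-isocristal convergent sur une famille de courbes projectives et lisses, irr\'eductible sur chaque fibre, peut n'avoir aucun tordu surconvergent. Tout groupe simple adjoint de nombre de Coxeter $<p$ est le groupe de monodromie d'un tel exemple. Les analogues pour $\ell=p$ des conjectures de Simpson et de Fontaine--Mazur relative sont faux.

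\medskip
\noindent\textbf{Abstract}

\smallskip
Berthelot's conjecture and Kedlaya's full faithfulness theorem force Frobenius-invariant horizontal classes in the cohomology of a proper smooth family to be overconvergent. We show that this fails in non-abelian cohomology. For every simple adjoint group $G$ with Coxeter number $<p$ we construct, on an explicit family of projective smooth curves, a convergent $F$-isocrystal with monodromy $G$ on every fibre which is not generated by overconvergent objects and objects coming from the base. For $\PGL_2$ we also construct, in every characteristic, tame rigid examples on generic pointed lines, which are infinitely ramified at a place of good reduction. Consequently the analogues for $\ell=p$ of Simpson's motivicity conjecture and of the relative Fontaine--Mazur conjecture are false.

\medskip
Key words: overconvergent isocrystals, direct images, unit-root $F$-isocrystals, rigid local systems, geometric origin.

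\section*{0. Introduction}

Let $k$ be a finite field of characteristic $p$, and $f:X\to S$ a projective smooth morphism of smooth connected $k$-schemes, with geometrically connected fibres.

Berthelot conjectured [B] that the direct images $R^if_{rig*}E$ of an overconvergent isocrystal are overconvergent. Etesse [Et] proved this, together with base change, when $f$ lifts to characteristic $0$; his introduction describes the related work of Tsuzuki, Matsuda--Trihan and Shiho. The conjecture was then proved for constant coefficients by Ertl and Vezzani [E-V], and in general by Qin [Q]. In the presence of a Frobenius structure one can add Kedlaya's full faithfulness theorem [Ked], which extends a theorem of de Jong [dJ]. Together they say that every Frobenius-invariant horizontal section of the \emph{convergent} direct image of an overconvergent $F$-isocrystal is overconvergent.

This article concerns the same assertion in non-abelian $H^1$. The role of an invariant horizontal section is now played by a convergent $F$-isocrystal on $X$, irreducible on the fibres and taken up to twist. So the question is:
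\begin{quote}
(Q) \textit{If a convergent $F$-isocrystal on $X$ is irreducible on every geometric fibre of $f$, does it become overconvergent after a twist of rank one?}
\end{quote}
Over a $p$-adic field, with ``de Rham'' in place of ``overconvergent'', the answer is yes: this is Petrov's theorem [P], which had been conjectured by Litt. We know of no earlier treatment of (Q). We show that the answer is no, already for unit-root objects on families of curves.

In \S1 we take any simple adjoint group $G$ with Coxeter number $h<p$, and the family
$$(y_1^q-y_1)^h\,(y_2^q-y_2)=t .$$
We construct a $p$-adic representation of its fundamental group which is Zariski dense in $G$ on every fibre and trivial along a section, but has an inertia group with Zariski dense image [Theorem (1.2)]. Thus overconvergence does not even propagate from a section, unlike the de Rham property in the theorem of Liu and Zhu [L-Z].

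In \S2 we take $G=\PGL_2$ and any $p$. We construct tame, cohomologically rigid, Zariski dense representations on the generic projective line with arbitrarily many marked points. They are infinitely ramified along a divisor where the curve has good reduction [Theorem (2.2)]. For $p\geqslant5$ there are such examples with coefficients in $\mathbb{Z}_p$. Over $\mathbb{C}$, by contrast, a Zariski dense $\mathrm{SL}_2$-representation of a punctured sphere with finite mapping class group orbit has at most six non-central punctures [L-L-L], [B-M].

In \S3 we study the associated $F$-isocrystals. Their Frobenius eigenvalues are Weil numbers of weight $0$, and on each closed fibre they have $\ell$-adic companions. Nevertheless they lie outside the Tannakian category generated by the overconvergent $F$-isocrystals and the convergent $F$-isocrystals of the base, even after any dominant base change [Theorem (3.3.1)]. That category contains all slope subquotients of overconvergent objects, such as Dwork's unit-root crystals.

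We deduce that these local systems are not of geometric origin on the geometric generic fibre [Corollary (3.4.1)], although they descend to a finitely generated field and, in \S2, are rigid. So the relative Fontaine--Mazur conjecture in the form [P, Conj.~1 bis] and Simpson's conjecture on rigid local systems [Si] become false for $p$-adic local systems in characteristic $p$. We prove nothing about the original conjectures, nor about the geometric origin of overconvergent $F$-isocrystals. For $G\neq\PGL_2$ we leave the primes $p\leqslant h$ open.

On a single projective curve over a finite field, $p$-adic representations with infinite geometric monodromy go back to Ihara's work on Shimura curves; there they are overconvergent for trivial reasons. The curves of \S1 are variants of the Artin--Schreier--Mumford curves, whose relation with free products is well known [C-K-K]. We combine them with Kostant's tori in apposition [Kos], which also govern the inertia of the Kloosterman sheaves of [H-N-Y]. The covering of \S2 is pulled back from the Dickson covering, familiar from the work of Abhyankar and Serre [Ab], and is lifted by the usual obstruction theory [M].

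\num{Notations} Geometric points are spectra of algebraically closed fields. Representations are continuous, and valuations are trivial on $k$. All $F$-isocrystals have coefficients in $\overline{\Q}_p$, as in [A-E, 1.1]. On a smooth connected $k$-scheme $Z$, the unit-root convergent $F$-isocrystals form a category tensor equivalent to that of $\overline{\Q}_p$-representations of $\pi_1(Z)$ [Cr 2]. If a finite group $\Gamma$ acts on $Z$, we write $\pi_1([Z/\Gamma])$ for the fundamental group of the quotient stack, an extension of $\Gamma$ by $\pi_1(Z)$.

\section*{1. Free products and representations into a simple group}

\noindent\textbf{1.1.} Let $G$ be a split simple adjoint group over $\mathbb{Z}$, with Lie algebra $\g$, rank $r$ and Coxeter number $h$. Suppose $p>h$. Then $p$ is odd, $p$ does not divide the order of the Weyl group, and the Lie algebra $\g\otimes\overline{\F}_p$ is simple. Choose a power $q\geqslant p^r$ of $p$ with $h\mid q-1$. Put $k=\F_q$ and $S=\Spec k[t,t^{-1}]$, and let $X$ be the normalization of $\PP^1_S$, with coordinate $x$, in the covering
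$$y_1^q-y_1=x,\qquad y_2^q-y_2=t\,x^{-h}.\leqno(1.1.1)$$
On each fibre, the first equation is ramified only at $\infty$ and the second only at $0$, in both cases totally. Each equation defines a smooth projective $S$-curve: the first is constant, and the second becomes constant after adjoining $t^{1/h}$. Their fibre product over $\PP^1_S$ is $X$. So $f:X\to S$ is projective and smooth with geometrically connected fibres.

Let $P_i\simeq\F_q$ be the group of translations of $y_i$. Let $C=\mu_h(k)$ act by $(x,y_1,y_2)\mapsto(\zeta x,\zeta y_1,y_2)$. Then $X$ is Galois over the $x^h$-line, with group
$$\Gamma=(P_1\rtimes C)\times P_2 .$$
We normalize the identification $C=\mu_h(k)$ so that conjugation by $\zeta$ is multiplication by $\zeta$ on $P_1$. The section $e:(y_1,y_2)=(\infty,0)$ of $f$ has stabilizer $P_1\rtimes C$.

\begin{stmt}{Theorem (1.2)}
There are a finite extension $K$ of $\Q_p$ and a representation $\rho:\pi_1(X)\to G(K)$ such that:
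\begin{enumerate}
\item[(1)] the restriction of $\rho$ to every geometric fibre of $f$ has Zariski dense image;
\item[(2)] $\rho$ is trivial along the section $e$;
\item[(3)] the inertia group of some valuation of $k(X)$ has Zariski dense image.
\end{enumerate}
\end{stmt}

For a geometric point $s=\Spec\Omega$ of $S$, let $L_s$ be the function field of the maximal pro-$p$ \'etale covering of $X_s$. Put
$$F_s=\Gal(L_s/\Omega(x)),\qquad \Lambda_s=\Gal(L_s/\Omega(x^h)).$$
The group $F_s$ is pro-$p$ and $\Lambda_s/F_s=C$. Inertia groups in $\Lambda_s$ map injectively to $\Gamma$. Fix a place of $L_s$ above $e$, and write $A_1=P_1\rtimes C$ for its inertia group. By the Schur--Zassenhaus theorem all complements of $F_s$ are conjugate. So there is a place above $x=0$ whose inertia group $A_2=P_2\times C$ contains the same subgroup $C$.

\begin{stmt}{Lemma (1.3)}
The maximal pro-$p$ quotient of $\pi_1(X_s)$ is free of rank $(q-1)^2$, and $F_s$ is the free pro-$p$ product $P_1\amalg P_2$.
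\end{stmt}

\pf{Proof} The maximal pro-$p$ quotient of $\pi_1(X_s)$ is free by Shafarevich's theorem, and its rank $\gamma$ is given by the Deuring--Shafarevich formula (see [Cr 1] for both):
$$\gamma-1=-q^2+2q(q-1).$$
So $\gamma=(q-1)^2$. Since $\PP^1$ has no connected \'etale covering of degree $p$, no maximal open subgroup of $F_s$ contains both $P_1$ and $P_2$. Hence $P_1\amalg P_2\to F_s$ is surjective. It induces a surjection between the kernels of the two projections onto $P_1\times P_2$. The first kernel is free on the $(q-1)^2$ commutators $[a_1,a_2]$, $a_i\in P_i\setminus\{0\}$, and the second is free of rank $\gamma$. A surjection between free pro-$p$ groups of the same finite rank is bijective. $\square$

\medskip
Let $T_2$ be a split maximal torus of $G$, with simple roots $\alpha_1,\dots,\alpha_r$ and lowest root $\alpha_0$. Let $\delta$ be the cocharacter such that $\langle\alpha,\delta\rangle$ is the height of $\alpha$. Fix a generator $\zeta$ of $C$, and put $c=\delta([\zeta])$, where $[\zeta]$ is the Teichm\"uller lift. No root has height divisible by $h$, so the centralizer of $c$ has neutral component $T_2$. As the Weyl group has order prime to $p$:
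$$\text{every pro-$p$ subgroup which centralizes $c$ lies in $T_2$.}\leqno(1.3.1)$$

\begin{stmt}{Lemma (1.4)}
For a large enough finite field $\F\supset k$, put $\cV=W(\F)[\zeta_p]$, and let $G_1$ be the kernel of $G(\cV)\to G(\F)$. There are homomorphisms $\chi_i:P_i\to G_1$ such that:
\begin{enumerate}
\item[(1)] $\chi_1(\zeta a)=c\,\chi_1(a)\,c^{-1}$ for $a\in P_1$, and $\chi_2(P_2)\subset T_2(\cV)$;
\item[(2)] $\chi_1(P_1)$ and $\chi_2(P_2)$ generate a Zariski dense subgroup of $G$.
\end{enumerate}
\end{stmt}

\pf{Proof} \textbf{For (1).} Let $n\in G(\mathbb{Z})$ normalize $T_2$ and represent a Coxeter element. By Kostant's theorem [Kos, \S8], $n$ is conjugate to $c$ over $\overline{\Q}_p$. In particular it has order $h$, prime to $p$. For $\F$ large, the reduction of $n$ is conjugate to an element of $T_2(\F)$. By Schur--Zassenhaus, $n$ is then conjugate in $G(W(\F))$ to the Teichm\"uller lift of that element. This lift is conjugate to $c$ over $\overline{\Q}_p$, hence under the Weyl group. So $n$ and $c$ are conjugate in $G(\cV)$. It follows that there is a split maximal torus $T_1$ of $G_\cV$ on which $c$ acts as a Coxeter element.

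Identify $T_i[p](\cV)$ with $X_*(T_i)/p$ by $\lambda\mapsto\lambda(\zeta_p)$. These groups lie in $G_1$. Every primitive $h$-th root of unity is an eigenvalue of a Coxeter element, so the $\F_p[C]$-module $X_*(T_1)/p$ contains $\F_p(\zeta)$. Let $\chi_1$ be a $C$-equivariant surjection of $P_1=\F_q$ onto this submodule. Let $\chi_2$ be any surjection of $P_2$ onto $X_*(T_2)/p$; one exists because $q\geqslant p^r$.

\textbf{For (2).} Let $\mathfrak{t}_i=X_*(T_i)\otimes\F\subset\g_\F$. The $\F$-span of $\chi_2(P_2)$ is $\mathfrak{t}_2$. The $\F$-span of $\chi_1(P_1)$ contains a non-zero $\xi\in\mathfrak{t}_1$ with $\Ad(c)\xi=\zeta\xi$. The roots of height $\equiv1\pmod h$ are $\alpha_0,\dots,\alpha_r$, so $\xi=\sum_{i=0}^r\xi_i$ with $\xi_i\in\g_{\alpha_i}$. No $\xi_i$ is zero. Otherwise the remaining roots, being linearly independent, would lie in a positive system, and the non-zero semisimple element $\xi$ would be nilpotent.

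Since $p>h$, the $\alpha_i$ are distinct linear forms on $\mathfrak{t}_2$. The Lie algebra generated by $\mathfrak{t}_2$ and $\xi$ therefore contains all the $\g_{\alpha_i}$, $0\leqslant i\leqslant r$, and so equals $\g_\F$. For the uniformizer $\pi=\zeta_p-1$ we have
$$\Ad\lambda(\zeta_p)\equiv1+\pi\,\mathrm{ad}(\lambda)\pmod{\pi^2}.$$
As $\g_\F$ is absolutely simple, Burnside's theorem and Nakayama's lemma show that the operators $(\Ad\chi_i(a)-1)/\pi$ generate the $\cV$-algebra $\End(\g_\cV)$. So the group in (2) acts absolutely irreducibly on $\g$ in characteristic $0$, and the Lie algebra of its Zariski closure is $0$ or $\g$. In the first case the group is a finite $p$-group. This is impossible, since a group of odd order has no non-trivial self-dual irreducible representation. $\square$

\medskip
\pf{Proof of Theorem (1.2)} Let $K$ be the fraction field of $\cV$. Let $\eta$ be the generic point of $S$, $\Omega$ an algebraic closure of $k(t)$, and $\kappa\subset\Omega$ the perfect closure of $k(t)$. Passing from $k(t)$ to $\kappa$ does not change fundamental groups. We write $L$, $F$, $\Lambda$ for the objects attached to $\bar\eta=\Spec\Omega$.

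\num{1st step: the geometric generic fibre} The group $G_1$ is pro-$p$. By Lemma (1.3), $\chi_1$ and $\chi_2$ extend to a homomorphism $F\to G_1$, and this homomorphism is $C$-equivariant by (1.4)(1). Sending $\zeta$ to $c$, we obtain
$$\rho:\Lambda=F\rtimes C\longrightarrow G(\cV).$$
Since $G$ is connected, (1.4)(2) shows that every open subgroup of $\Lambda$ has Zariski dense image.

\num{2nd step: descent to $\eta$} Let $D\subset\Gal(L/\kappa(X))$ be the decomposition group of the chosen place above $e$. It maps isomorphically onto $\Gal(\Omega/\kappa)$, so
$$\Gal(L/\kappa(x^h))=\Lambda\rtimes D.$$
Both $D$ and $A_1$ are normal in the decomposition group of that place over $\kappa(x^h)$, and $D\cap A_1=1$. Hence they commute.

Let $\sigma\in D$. The group $\sigma A_2\sigma^{-1}$ is the inertia group of a place above $x=0$, so it equals $gA_2g^{-1}$ for some $g\in F$. It contains $\sigma C\sigma^{-1}=C$, and its only subgroup of order $h$ is $gCg^{-1}$. So $g$ normalizes $C$, and $[g,C]\subset F\cap C=1$. By (1.3.1), $\rho(g)\in T_2$.

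For $a\in P_2$, the elements $\sigma a\sigma^{-1}$ and $gag^{-1}$ lie in the same inertia group. They have the same image in $\Gamma$, because $\sigma$ maps to $1$ and $P_2$ is central there. So they are equal, and
$$\rho(\sigma a\sigma^{-1})=\rho(g)\chi_2(a)\rho(g)^{-1}=\rho(a).$$
As $A_1$ and $P_2$ generate $\Lambda$ topologically, $\rho$ is invariant under $D$. We extend it to $\Lambda\rtimes D$ by letting it be trivial on $D$. By restriction we get a representation of $\pi_1(X_\eta)$, with values in $G_1$, which is trivial along $e$.

\num{3rd step: extension to $X$} Let $s$ be a geometric point over a closed point of $S$. Let $S_{(s)}$ be the strict henselization, $\eta_s$ its generic point, and $I$ the absolute Galois group of $\eta_s$. The section $e$ gives $\pi_1(X_{\eta_s})=\pi_1(X_{\bar\eta})\rtimes I$. The homomorphism
$$\pi_1(X_{\eta_s})\longrightarrow\pi_1(X_{S_{(s)}})\simeq\pi_1(X_s)\leqno(1.2.1)$$
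kills $I$. On $\pi_1(X_{\bar\eta})$ it is the specialization map, which is surjective [SGA 1, X, \S2]. By Lemma (1.3) it is then bijective on maximal pro-$p$ quotients. Since $\rho$ kills $I$ and has pro-$p$ image, its restriction to $\pi_1(X_{\eta_s})$ factors through (1.2.1).

Thus $\rho$ is unramified along every closed fibre, and by purity it factors through $\pi_1(X)$. Moreover $\pi_1(X_s)$ and $\pi_1(X_{\bar\eta})$ have the same image. This proves (1) and (2).

\num{4th step: inertia} Choose $\tau\in\Omega$ with $\tau^{h+1}=t$, and a valuation $v$ of $\Omega$ with $v(\tau)<0$. Extend $v$ to $\Omega(x)$ as the Gauss valuation in $x'=x/\tau$. By (1.1.1), every subextension of degree $p$ of $\Omega(X)/\Omega(x)$ has an equation
$$y^p-y=\tau\,(ax'+bx'^{-h}),\qquad(a,b)\in\F_q^2\setminus\{0\}.$$
The residue of $y/\tau^{1/p}$ is a $p$-th root of $ax'+bx'^{-h}$, which is not a $p$-th power in $\overline{k}(x')$. So the residue extension is inseparable of degree $p$. Hence an inertia group of $v$ in $F$ maps onto $P_1\times P_2$. This is the Frattini quotient of $F=P_1\amalg P_2$, so the inertia group is all of $F$. The valuation induced on $k(X)$ therefore has an inertia group whose image contains $\rho(\pi_1(X_{\bar\eta}))$. This proves (3). $\square$

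\section*{2. Tame representations and good reduction}

\noindent\textbf{2.1.} In this section $p$ is any prime, $q\geqslant5$ is a power of $p$, and $k=\F_{q^2}$. Fix positive integers $a_1,\dots,a_n$ with $a_1=1$ and $\sum a_i=q$. Let $T$ be a smooth connected $k$-scheme, and $x_1,\dots,x_n$ functions on $T$ whose differences are invertible. Write
$$P(x)=\prod_{i=1}^n(x-x_i)^{a_i}=x^q+t\,x^{q-1}+\cdots,\qquad t=-\sum a_ix_i .$$
We suppose that $t$ is neither zero nor invertible.

If at least three of the $a_i$ are prime to $p$, we may take for $T$ the whole configuration space of $n$ points on the affine line. For odd $p$ we may also take $T=\mathbb{A}^1\setminus\{0,1\}$ with coordinate $\lambda$, and $P=(x-\lambda)(x-1)x^{q-2}$.

Let $S\subset T$ be the open set where $t\neq0$, and put $U=\PP^1_S\setminus\{x_1,\dots,x_n,\infty\}$. Let $X_T$ be the normalization of $\PP^1_T$ in the covering
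$$w^{q^2-1}=P(x),$$
with group $\Gamma=\mu_{q^2-1}$. This is a tame Kummer covering branched along disjoint sections, and it is totally ramified at $x_1$. So $X_T\to T$ is projective and smooth with geometrically connected fibres. Let $f:X\to S$ be its restriction to $S$.

\begin{stmt}{Theorem (2.2)}
There is a representation $\rho:\pi_1(U)\to\PGL_2(W(\F_q))$ such that:
\begin{enumerate}
\item[(1)] $\rho$ factors through $\pi_1([X/\Gamma])$, and its monodromy around each of the $n+1$ marked points is non-trivial, of finite order prime to $p$;
\item[(2)] the restriction of $\rho$ to every geometric fibre $X_s$ has Zariski dense image;
\item[(3)] $H^i(X_s,\Ad\rho)^\Gamma=0$ for all $i$ and $s$; in particular $\rho$ is cohomologically rigid on $U_s$;
\item[(4)] the inertia group of each component of the divisor $t=0$ of $X_T$ has infinite image.
\end{enumerate}
\end{stmt}

Put $\overline G=\PGL_2(\F_q)$, acting on the line $\PP^1_z$. The quotient map is the Dickson invariant
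$$j=\frac{(z^{q^2}-z)^{q+1}}{(z^q-z)^{q^2+1}}=\frac{(y+1)^{q+1}}{y},\qquad y=(z^q-z)^{1-q},\leqno(2.2.1)$$
and $y$ is a coordinate on the quotient by the Borel subgroup. The map $j$ has degree $q(q^2-1)$ and is \'etale over $\mathbb{G}_m$. The stabilizers above $j=0$ are the non-split tori, which are cyclic of order $q+1$. We pull this covering back by
$$u=t^{-q}P(x):U\longrightarrow\mathbb{G}_m$$
and obtain $\bar\rho:\pi_1(U)\to\overline G$.

\begin{stmt}{Lemma (2.3)}
On every geometric fibre, the image under $\bar\rho$ of inertia at $x_i$ is the subgroup of $a_i$-th powers in a non-split torus, and the image of inertia at $\infty$ is a split torus. Moreover $\bar\rho$ factors through $\pi_1([X/\Gamma])$.
\end{stmt}

\pf{Proof} At $x_i$ the function $u$ vanishes to order $a_i$, which gives the first assertion. At $\infty$ put $x'=x/t$, so that $u=x'^q+x'^{q-1}+b\,x'^{q-2}+\cdots$. The action of inertia on $\PP^1(\F_q)$ is its action on the roots of
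$$y^q+y^{q-1}+1+y^{-1}=u .\leqno(2.3.1)$$
By Hensel's lemma, (2.3.1) has a root $y_0=u^{-1}(1+\cdots)$ in the local field at $\infty$. Now substitute $y=x'+d$ and divide by $x'^{q-2}$. We get an integral equation in $d$ whose reduction modulo $1/x'$ is $-d-b=0$. So there is a second root in the local field.

Inertia therefore fixes two points of $\PP^1(\F_q)$, and lies in a split torus, of order $q-1$. The root $y_0$ has valuation $q$, and by (2.2.1) it becomes a $(q-1)$-th power in the covering. So inertia has order exactly $q-1$.

By Abhyankar's lemma, the pull-back of $\bar\rho$ is unramified on the geometric generic fibre of $f$. By purity it is unramified on $X$. $\square$

\medskip
Let $\g=\mathfrak{pgl}_2(\F_q)$. Through $\Ad\bar\rho$ we view it as a $\Gamma$-equivariant local system on $X$.

\begin{stmt}{Proposition (2.4)}
For every geometric point $s$ of $S$ and every $i$, we have $H^i(X_s,\g)^\Gamma=0$.
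\end{stmt}

\pf{Proof} Let $Y\to X_s$ be the \'etale $\overline G$-torsor defined by $\bar\rho$; it need not be connected. The group $\overline G\times\Gamma$ acts on $Y$ with quotient $\PP^1_x$. The function $z$ is a finite morphism $Y\to\PP^1_z$, which is $\overline G$-equivariant and $\Gamma$-invariant, and satisfies $j(z)=u(x)$.

If $\mathcal F$ is a $\overline G$-equivariant vector bundle on $\PP^1_z$, then $z^*\mathcal F$ descends to a $\Gamma$-equivariant bundle $\mathcal F_X$ on $X_s$. Put
$$\HH^i(\mathcal F)=H^i(X_s,\mathcal F_X)^\Gamma .$$
Since $\Gamma$ has order prime to $p$, short exact sequences give long exact sequences of the $\HH^i$.

Let $\cT$ be the tangent bundle of $\PP^1_z$. The invariant rational section $j\,\partial/\partial j$ has simple zeros above $j=0$ and no zero or pole above $\mathbb{G}_m$. Since $\deg\cT=2$, its divisor is
$$\frac1{q+1}\,j^*[0]-\frac{q-2}{q(q-1)}\,j^*[\infty].$$
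On $Y$ this becomes the inverse image of the following $\Q$-divisor of $\PP^1_x$:
$$D=\sum_i\frac{a_i}{q+1}[x_i]-\frac{q-2}{q-1}[\infty].$$
Hence $\HH^i(\cT^{m})=H^i(\PP^1,\cO(\lfloor mD\rfloor))$ for all $m\in\mathbb{Z}$. We have
$$\lfloor D\rfloor=-[\infty],\qquad\lfloor-qD\rfloor=-\sum a_i[x_i]+(q-2)[\infty],$$
of degrees $-1$ and $-2$. Writing $\chi$ for the Euler characteristic of $\HH^\bullet$, we get
$$\HH^\bullet(\cT)=0,\qquad\chi(\cT^{-q})=-1,\qquad\chi(\cO)=1.\leqno(2.4.1)$$

Now $\g$ is the space of global vector fields on $\PP^1_{\F_q}$. Let $\cB$ be the kernel of the evaluation map. There are equivariant exact sequences
$$0\to\cB\to\g\otimes\cO\to\cT\to0,\qquad0\to\cT^{-1}\to\cB\to\cO\to0;$$
in the second one, a vector field vanishing at a point is sent to its linear part there. If we forget the action, $\cB\simeq\cO(-1)^2$. By (2.4.1),
$$\HH^i(\cB)\overset{\sim}{\longrightarrow}\HH^i(\g\otimes\cO).\leqno(2.4.2)$$

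The map $z\mapsto z^q$ commutes with $\overline G$. Let $\cB'\subset\g\otimes\cO$ be the inverse image of $\cB$ under this map. It is an equivariant extension of $\cO$ by $\cT^{-q}$, so $\chi(\cB')=0$. Also $\cB'\simeq\cO(-q)^2$ and $z$ is finite, so $z^*\cB'$ has no non-zero section on $Y$. Therefore
$$\HH^\bullet(\cB')=0.\leqno(2.4.3)$$

Let $\varphi$ be the endomorphism $\xi\otimes a\mapsto\xi\otimes a^q$ of $\g\otimes_{\F_q}\cO_Y$. It maps $z^*\cB$ into $z^*\cB'$. By (2.4.2) and (2.4.3), $\varphi$ is zero on $\HH^i(\g\otimes\cO)$, so $\varphi-1$ is bijective there. The proposition now follows from the Artin--Schreier sequence of \'etale sheaves on $X_s$:
$$0\longrightarrow\g\longrightarrow(\g\otimes\cO)_X\overset{\varphi-1}{\longrightarrow}(\g\otimes\cO)_X\longrightarrow0.\qquad\square$$

\pf{Proof of Theorem (2.2)} \textbf{For (1) and (3).} Proper base change holds for $p$-torsion sheaves, so Proposition (2.4) gives $(R^if_*\g)^\Gamma=0$ for all $i$. Hence $H^i(X,\g)^\Gamma=0$. Put $\Pi=\pi_1([X/\Gamma])$. Then
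$$H^2(\Pi,\g)=H^2(\pi_1(X),\g)^\Gamma\hookrightarrow H^2(X,\g)^\Gamma=0 .$$
The surjection $\PGL_2(W_{m+1}(\F_q))\to\PGL_2(W_m(\F_q))$ has kernel $\g$. So $\bar\rho$ lifts step by step to a representation $\rho:\Pi\to\PGL_2(W(\F_q))$. The inertia groups of the marked points in $\Pi$ are finite of order prime to $p$, so their images under $\rho$ and $\bar\rho$ have the same order. Now (1) follows from Lemma (2.3), and (3) follows from Proposition (2.4) by d\'evissage.

\textbf{For (2).} Let $g_1$ and $g_\infty$ generate the images of inertia at $x_1$ and at $\infty$ on $U_s$. Their orders are $q+1\geqslant6$ and $q-1\geqslant4$. The reduction of $g_\infty$ has both fixed points in $\PP^1(\F_q)$, and the reduction of $g_1$ has none there. So $g_1$ and $g_\infty$ have no common fixed point in $\PP^1(\overline{\Q}_p)$.

A proper algebraic subgroup of $\PGL_2$ in characteristic $0$ either fixes a point, or normalizes a torus, or is one of $\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$. In the second case its elements of order $>2$ lie in the torus. In the third case it has no element of order $\geqslant6$. Hence $g_1$ and $g_\infty$ generate a Zariski dense subgroup. The image of $\pi_1(X_s)$ has finite index in that of $\pi_1(U_s)$, so it is Zariski dense too.

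\textbf{For (4).} Let $T_0$ be an irreducible component of the locus $t=0$ in $T$, and $v$ the valuation of $k(T)(x)$ along $\PP^1_{T_0}$. It suffices to show that the inertia group $I_v$ has infinite image. With $y'=ty$, equation (2.3.1) becomes
$$(y'+t)^{q+1}=P(x)\,y',$$
which reduces at $v$ to $y'(y'^q-P)=0$. Since $a_1=1$, $P$ is not a $p$-th power in $k(T_0)(x)$. So in the extension cut out by $\bar\rho$, the inseparable degree of the residue extension is divisible by $q$. It follows that $\bar\rho(I_v)$ contains a Sylow $p$-subgroup of $\overline G$, isomorphic to $\F_q$.

Suppose that $\rho(I_v)$ is finite. A Sylow $p$-subgroup of it then has $\F_q$ as a quotient. Finite $p$-subgroups of $\PGL_2$ in characteristic $0$ are cyclic or dihedral. As $q\geqslant5$, this forces $q=p\geqslant5$. But an element of order $p$ has $\mathrm{tr}^2/\det=\zeta_p+\zeta_p^{-1}+2$ for a primitive $p$-th root of unity $\zeta_p$, and for $p\geqslant5$ this number is not in $\Q_p$. $\square$

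\section*{3. Non-abelian direct images of isocrystals}

\subsection*{3.1 Infinite ramification}

Let $Z$ be a smooth connected $k$-scheme. We call a $p$-adic representation of $\pi_1(Z)$ \emph{infinitely ramified} if the inertia group of some valuation of $k(Z)$ has infinite image.

\begin{stmt}{Lemma (3.1.1)}
(1) The inverse image of an infinitely ramified representation by a dominant morphism of smooth connected $k$-schemes is infinitely ramified.

(2) The representation attached to an overconvergent unit-root $F$-isocrystal is not infinitely ramified.
\end{stmt}

\pf{Proof} \textbf{For (1).} Along a purely transcendental extension, take the Gauss extension of the valuation; this does not change the image of inertia. Along a finite extension, the image of inertia is replaced by a subgroup of finite index.

\textbf{For (2).} By Tsuzuki's finite monodromy theorem [Tsu], the inverse image of such an $F$-isocrystal by a suitable generically \'etale alteration extends to a unit-root $F$-isocrystal on a smooth projective variety. Every valuation has a centre on that variety, so its inertia acts trivially. We conclude by (1). $\square$

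\subsection*{3.2 Monodromy of the fibres and companions}

Let $g:Z\to S'$ be a smooth surjective morphism of smooth connected $k$-schemes, with geometrically connected fibres. The map $\pi_1(Z)\to\pi_1(S')$ is surjective, and its kernel $\Delta$ is the image of the fundamental group of the geometric generic fibre [K-L, Lemma 2]. The next lemma is Serre's Frattini argument.

\begin{stmt}{Lemma (3.2.1)}
Let $\ell$ be a prime, possibly equal to $p$, and $\theta$ an $\ell$-adic representation of $\pi_1(Z)$. For all geometric points $\bar s$ of some dense open subset of $S'$, we have $\theta(\pi_1(Z_{\bar s}))=\theta(\Delta)$.
\end{stmt}

\pf{Proof} The Frattini subgroup of the compact $\ell$-adic Lie group $\theta(\Delta)$ is open [Se, 10.6]. So it suffices to prove the assertion for one sufficiently large finite quotient of $\theta(\pi_1(Z))$. For the corresponding Galois covering of $Z$, the number of connected components of the geometric fibres is constant on a dense open subset of $S'$ [EGA IV, 9.7.8]. This number is the index of the image of $\pi_1(Z_{\bar s})$, and that image is contained in the image of $\Delta$. $\square$

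\num{(3.2.2)} Fix a prime $\ell\neq p$ and an isomorphism $\overline{\Q}_p\simeq\overline{\Q}_\ell$. A \emph{companion} of an $F$-isocrystal is a lisse Weil $\overline{\Q}_\ell$-sheaf with the same Frobenius characteristic polynomials at all closed points. We use the following results of Abe [A] and Abe--Esnault [A-E], valid on any smooth connected $k$-scheme.
\begin{enumerate}
\item[(i)] An irreducible overconvergent $F$-isocrystal has determinant of finite order after a twist by a rank one object coming from $\Spec k$.
\item[(ii)] An irreducible overconvergent $F$-isocrystal with determinant of finite order has a companion, which is an irreducible \'etale sheaf.
\end{enumerate}
By Lafforgue's theorem [L, VII.6], on a curve the Frobenius eigenvalues in (ii) are algebraic numbers all of whose conjugates have absolute value $1$.

Let $N$ be as in (ii), with companion $L$. Apply (i), (ii) and Chebotarev's theorem to the constituents of the tensor constructions on $N$. We find that every object of the Tannakian category generated by $L$ is the companion of an overconvergent $F$-isocrystal. The same holds after inverse image to a connected \'etale scheme.

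\subsection*{3.3 Failure of overconvergence}

From now on, $f:X\to S$ and $\rho:\pi_1(X)\to G(K)$ are those of Theorem (1.2), or those of Theorem (2.2) with $G=\PGL_2$ and $K=W(\F_q)[1/p]$. We use only two properties: $\rho$ is Zariski dense on every geometric fibre, and it is infinitely ramified. Let $V=\Ad\rho$, and let $E$ be the corresponding convergent unit-root $F$-isocrystal on $X$. Its determinant is trivial.

\begin{stmt}{Theorem (3.3.1)}
\begin{enumerate}
\item[(1)] $E$ is irreducible on every geometric fibre of $f$. On every closed fibre it has an $\ell$-adic companion, and its Frobenius eigenvalues at all closed points of $X$ are Weil numbers of weight $0$.
\item[(2)] No twist of $E$ by a convergent $F$-isocrystal of rank one is overconvergent.
\item[(3)] Let $S'\to S$ be a dominant morphism of smooth connected $k$-schemes, $Z$ a non-empty connected scheme \'etale over $X\times_SS'$, and $g:Z\to S'$ the projection. Let $N$ be an overconvergent $F$-isocrystal on $Z$ and $M$ a convergent $F$-isocrystal on $S'$. Then the inverse image $E_Z$ is not a subquotient of $N\otimes g^*M$ in the category of convergent $F$-isocrystals.
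\end{enumerate}
\end{stmt}

\pf{Proof} \textbf{For (1).} Irreducibility follows from Zariski density. The fibres are proper, so $E$ is overconvergent on each closed fibre, and (3.2.2) applies.

\textbf{For (2).} Otherwise $\End(E)$ would be overconvergent. It is unit-root and $\End(\Ad)$ is a faithful representation of $G$, so this contradicts (3.1.1)(2).

\textbf{For (3).} Suppose that $E_Z$ is such a subquotient. At any stage we may replace $Z$ by a connected \'etale $Z$-scheme. We then replace $S'$ by an open subset of its normalization in $k(Z)$, and shrink $Z$, so that $g$ is as in 3.2. The two properties of $\rho$ persist, because $G$ is connected and by (3.1.1)(1). We reach a contradiction in four steps.

\num{Step 1: removing $M$} The object $E_Z$ is irreducible. So we may suppose that $N$ is irreducible and, after changing $M$, that its determinant has finite order.

Choose a closed point $s$ of $S'$ and a base point in $Z_s$. Let $\mathbf P$ be the Tannakian group of the convergent $F$-isocrystal $N\oplus g^*M$. It maps onto the group $G$ of $E_Z$. Let $\mathbf K_N$ and $\mathbf K_M$ be the kernels of its actions on $N$ and on $g^*M$. They are normal and have trivial intersection, so they commute.

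The Tannakian group of the restriction to $Z_s$ is a subgroup of $\mathbf P$ which still maps onto $G$. It acts on $g^*M$ through a commutative quotient, since an $F$-isocrystal on $s$ is a vector space with one automorphism. Its derived group therefore lies in $\mathbf K_M$ and maps onto $G$. So the image of $\mathbf K_N$ in $G$ is central, hence trivial.

Thus $E_Z$ is a subquotient of $\mathsf T(N)$, where $\mathsf T(N)$ is a finite sum of objects $N^{\otimes a}\otimes(N^\vee)^{\otimes b}$. Let $L$ be the companion of $N$. We retain only the following consequence:
\begin{quote}
(3.3.1.1) At each closed point of $Z$, the Frobenius characteristic polynomial of $E_Z$ divides that of $\mathsf T(L)$.
\end{quote}

\num{Step 2: the companions on the fibres} Let $\bG$ be the Zariski closure of the image of $\pi_1(Z)$ acting on $L$. It is reductive, and after passing to a finite \'etale covering we may suppose it connected. Let $\bH$ be the Zariski closure of the image of $\Delta$. It is normal in $\bG$. Conjugation gives a surjection $\bG\to\bH_1$, where $\bH_1$ is the adjoint group of $\bH^\circ$.

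Shrink $S'$ so that the conclusion of (3.2.1) holds for $L$. For each closed point $s$ of $S'$, the monodromy group $\bG_s\subset\bG$ of $L|_{Z_s}$ then has $\bH$ as its geometric part.

The restriction $E|_{Z_s}$ comes from a proper curve, so it is overconvergent. Let $\cL_s$ be its companion. Since $E|_{Z_s}$ remains irreducible on every connected finite \'etale covering of $Z_s$, so does $\cL_s$, by (3.2.2)(ii). Hence the neutral component of the monodromy group of $\cL_s$ acts irreducibly. So does its derived group, which is contained in the geometric monodromy group.

Consider the monodromy group of $L|_{Z_s}\oplus\cL_s$. By Chebotarev's theorem, the divisibility (3.3.1.1) holds for all its elements. So the kernel of its projection to $\bG_s$ acts unipotently on $\cL_s$. This kernel is normal and $\cL_s$ is irreducible, so the kernel is trivial.

Thus $\cL_s$ is a representation of $\bG_s$, and it is irreducible on $\bH^\circ$. The kernel of the surjection $\bG_s\to\bH_1$ centralizes $\bH^\circ$, so it acts on $\cL_s$ by scalars. Therefore $\End(\cL_s)$ comes from a representation $R_s$ of $\bH_1$.

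\num{Step 3: an overconvergent interpolation} The semisimple group $\bH_1$ has only finitely many isomorphism classes of representations of dimension $(\dim G)^2$. So there is a Zariski dense set $\Sigma$ of closed points $s$ for which $R_s$ is one and the same representation $R$. View $R$ as a representation of $\bG$. By (3.2.2) it is the companion of an overconvergent $F$-isocrystal $N'$ on $Z$.

For $s\in\Sigma$, the objects $N'$ and $\End(E_Z)$ have the same characteristic polynomials at the closed points of $Z_s$. So $N'$ has all slopes $0$ at a dense set of points. Its Newton polygon is constant on a dense open set. After shrinking $Z$ and $S'$, we may therefore suppose that $N'$ is unit-root. Let $\rho'$ be the associated representation of $\pi_1(Z)$.

\num{Step 4: conclusion} By Chebotarev's theorem, $\rho'$ and $\End(V)$ have the same characteristic polynomials on $\pi_1(Z_s)$ for $s\in\Sigma$. Apply (3.2.1), with $\ell=p$, to $\rho'\oplus V$, and choose $s\in\Sigma$ in the resulting open set. We find that they have the same characteristic polynomials on $\Delta$.

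So $\rho(\Delta\cap\ker\rho')$ consists of unipotent elements. It is normalized by the Zariski dense subgroup $\rho(\Delta)$, hence it is trivial. Now
$$[\ker\rho',\Delta]\subset\Delta\cap\ker\rho' ,$$
so $\rho(\ker\rho')$ centralizes $\rho(\Delta)$. As $G$ is adjoint, $\rho(\ker\rho')$ is trivial. Since $\rho$ is infinitely ramified, so is $\rho'$. This contradicts (3.1.1)(2). $\square$

\subsection*{3.4 Geometric origin}

Let $\Omega$ be an algebraically closed field containing $k(S)$. We say that a lisse $\overline{\Q}_p$-sheaf on $X_\Omega$ is \emph{of geometric origin} if, on some dense open subset $Z_\Omega$, it belongs to the Tannakian category generated by lisse sheaves $R^ia_*\overline{\Q}_p$ with $a:Y_\Omega\to Z_\Omega$ projective and smooth.

\begin{stmt}{Corollary (3.4.1)}
The irreducible local system $V|_{X_\Omega}$ descends to the finitely generated field $k(S)$, but it is not of geometric origin. In the situation of \S2, the same holds on the punctured line $U_\Omega$, where $\rho$ is tame and cohomologically rigid, with finite local monodromy.
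\end{stmt}

\pf{Proof} The second assertion follows from the first by inverse image to $X_\Omega$. Suppose that $V|_{X_\Omega}$ is of geometric origin. Spreading out gives a dominant morphism $S'\to S$, a dense open subset $Z\subset X\times_SS'$ with $g:Z\to S'$ as in 3.2, and a projective smooth morphism $a:Y\to Z$. After shrinking, $R=\bigoplus_iR^ia_*\overline{\Q}_p$ is lisse, and $V|_\Delta$ is a subquotient of $\mathsf T(R)|_\Delta$ for some tensor construction $\mathsf T$.

By Berthelot's conjecture for constant coefficients [E-V], the crystalline cohomology of the fibres of $a$ forms an overconvergent $F$-isocrystal $N$ on $Z$. Shrink $Z$ so that its Newton polygon is constant, and let $N_0\subset N$ be its convergent unit-root part [K]. At a closed point, $p$-adic \'etale cohomology is the slope $0$ part of crystalline cohomology [Il, II, \S5]. By Chebotarev's theorem, $R$ and the representation attached to $N_0$ have the same semisimplification. So every irreducible constituent of $\mathsf T(R)$ corresponds to a subquotient of $\mathsf T(N)$.

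Choose a constituent $R'$ such that $V|_\Delta$ occurs in $R'|_\Delta$. Since $\Delta$ is normal, $R'|_\Delta$ is semisimple. So $M=\Hom_\Delta(V,R')$ is a non-zero representation of $\pi_1(S')$, and evaluation embeds $V$ in $R'\otimes g^*M^\vee$. Hence $E_Z$ is a subquotient of $\mathsf T(N)\otimes g^*M^\vee$, where $M^\vee$ is viewed as a unit-root $F$-isocrystal. This contradicts (3.3.1)(3). $\square$

\end{document}
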